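\documentclass[11pt,twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{plain}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{prop}[defn]{Proposition}
\newtheorem*{mainthm}{Theorem \ref{thm:main}}
\renewcommand{\labelenumi}{(\roman{enumi})}

\def\F{\mathbb{F}}
\def\P{\mathbb{P}}
\def\Z{\mathbb{Z}}
\def\II{\mathcal{I}}
\def\OO{\mathcal{O}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}

\begin{document}

\title{Discriminants of stable rank two sheaves via plane sections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Stable sheaves, Plane curves, Elementary modifications}
\subjclass[2020]{14J60 (Primary); 14H50, 14H60 (Secondary)}

\begin{abstract}
We give a short classical proof of the sharp discriminant bounds of Schmidt and Sung for stable rank two sheaves on very general surfaces in $\P^3$. Wall-crossing in the derived category is replaced by the base point free pencil trick on a plane section. The argument works in any characteristic, and shows that the bounds hold on every smooth surface of degree at least four.
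\end{abstract}

\maketitle

\section{Introduction}

Which Chern characters occur for stable sheaves on a given surface? In characteristic zero, the \emph{Bogomolov inequality} $\Delta(E) \geq 0$ is a necessary condition (see \cite{Bog78}, and Section \ref{sec:background} for the definition of $\Delta$). On surfaces of general type the optimal bound is rarely known.

Schmidt and Sung found it for rank two sheaves on very general surfaces in $\P^3$ (see \cite{SS18}). Their proof combines tilt stability, the generalized Bogomolov inequality on $\P^3$, and a case by case study of walls. We prove the following form of their theorem by elementary means.

\begin{mainthm}
Let $S \subset \P^3$ be a smooth surface of degree $d \geq 4$ over an algebraically closed field, with hyperplane class $H$, and let $E$ be a slope-stable sheaf of rank two on $S$.
\begin{enumerate}
\item If $c_1(E) = -H$, then $\Delta(E) \geq 3d^2 - 4d$. In case of equality, $h^0(E(H)) = 3$.
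\item If $c_1(E) = 0$, then $\Delta(E) \geq 4d^2$.
\end{enumerate}
Suppose that $\Pic(S) = \Z \cdot H$, as is the case for very general $S$. Then both bounds are attained. If $Z \subset S$ has length $d-1$ and lies on a line, every non-trivial extension
\[
0 \to \OO_S(-H) \to E \to \II_Z \to 0
\]
is slope-stable with equality in \textup{(i)}. If $Z \subset S$ consists of subschemes of length $d$ on each of two disjoint lines, there is a non-trivial extension
\[
0 \to \OO_S(-H) \to E \to \II_Z(H) \to 0
\]
that is slope-stable with equality in \textup{(ii)}.
\end{mainthm}

For very general $S$ of degree $d \geq 5$ this is the main theorem of \cite{SS18}, where the equality case is stated as $h^0(E(H)) \geq 3$. Part (i) for very general quintics goes back to Mestrano and Simpson (see \cite{MS11, MS18}). Schmidt and Sung ask whether a line on $S$ could give rise to a counterexample. The theorem shows that the bounds are unaffected by lines.

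\subsection{Ingredients of the proof}

Write $c_1(E) = cH$. Both bounds say that $c_2(E) \geq d + c$, and we may assume that $E$ is locally free. Let $C$ be a smooth plane section of $S$.

Suppose first that $E|_C$ has no sections and no line subbundles of positive degree. We compare its Hilbert function with that of $\OO_C \oplus \OO_C(c)$ on the interval $[0, d-3-c]$. The difference is symmetric by Serre duality, and the pencil trick shows that it is largest at the endpoints. Hence, in each of these degrees $E|_C$ has at least $2 + c$ fewer sections than the split bundle. By Riemann-Roch, $c_2(E)$ is at least the sum of these deficits.

For any other restriction, an elementary modification along $C$ produces a bundle of smaller discriminant, and we conclude by induction. No form of the Bogomolov inequality is used.

\subsection{Earlier work}

The extremal extensions are those of \cite{SS18}. The pencil trick is due to Castelnuovo (see \cite[Chapter III]{ACGH85}), and Lemma \ref{lem:rank_one} is a special case of Max Noether's theorem on plane curves (see \cite[Theorem 2.1]{Har86}). Bounds close to Proposition \ref{prop:rank_two} were obtained for semistable bundles of any rank by Feyzbakhsh and Li through wall-crossing (see \cite[Section 5]{FL18}).

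Modifying a bundle along a curve on which it becomes unstable is the method behind the restriction theorems of Bogomolov and Langer (see \cite[Section 7.3]{HL10} and \cite{Lan04}). The plan of restricting a counterexample of minimal discriminant and applying a Clifford type bound on a curve was carried out in tilt stability by Li in \cite{Li19}. Koseki extended the method of \cite{SS18} to obtain inequalities in all ranks (see \cite{Kos20}). Our proof does not rely on the results of these papers.

\subsection{Structure of the article}

Section \ref{sec:background} collects standard facts on rank two sheaves. The bounds on plane curves are proved in Section \ref{sec:curves}, and Theorem \ref{thm:main} is deduced in Section \ref{sec:main}.

\subsection*{Notation}

\begin{center}
\begin{tabular}{r l}
$\F$ & algebraically closed ground field of any characteristic \\
$S$ & smooth surface of degree $d \geq 4$ in $\P^3$, so that $\omega_S = \OO_S(d-4)$ \\
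$H$ & hyperplane class in $\Pic(S)$; we write $E(n)$ for $E(nH)$ \\
$C$ & fixed smooth plane section of $S$, so that $\omega_C = \OO_C(d-3)$ \\
$c$ & either $-1$ or $0$ \\
$m$ & $d - 3 - c$ \\
$b(n)$ & $\frac{1}{2}(n+1)(n+2)$, which equals $h^0(\OO_C(n))$ for $-1 \leq n < d$
\end{tabular}
\end{center}

\section{Background on rank two sheaves}
\label{sec:background}

The \emph{degree} of a sheaf on $S$ is $H \cdot c_1$. A sheaf $E$ of rank two is \emph{slope-stable} if it is torsion-free and each subsheaf of rank one has degree less than $\frac{1}{2} H \cdot c_1(E)$. If $c_1(E) = cH$, its discriminant is
\begin{equation}
\label{eq:discriminant}
\Delta(E) = (H \cdot \ch_1(E))^2 - 2(H^2 \cdot \ch_0(E)) \ch_2(E) = 4d\, c_2(E) - c^2d^2.
\end{equation}
We need three textbook constructions, none of which depends on the characteristic (see \cite[Chapter 2]{Fri98}).

\begin{enumerate}
\item \emph{Double duals.} If $E$ is slope-stable, then $E^{\vee\vee}$ is a slope-stable vector bundle with the same $c_1$, and $c_2(E) = c_2(E^{\vee\vee}) + \operatorname{length}(E^{\vee\vee}/E)$.

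\item \emph{Saturation.} Let $E$ be a rank two bundle. Any invertible subsheaf lies in a saturated invertible subsheaf $L$ of at least the same degree. There is a finite subscheme $W \subset S$ with
\begin{equation}
\label{eq:saturation}
E/L \cong \II_W \otimes L^{-1} \otimes \det E, \qquad c_2(E) = L \cdot (c_1(E) - L) + \operatorname{length}(W).
\end{equation}

\item \emph{Elementary modifications.} Let $E$ be a rank two bundle with $c_1(E) = cH$, and let $A \subset E|_C$ be a line subbundle. Its quotient is $A^{-1}(c)$, and the kernel $E'$ of $E \to A^{-1}(c)$ is a rank two bundle with
\begin{equation}
\label{eq:modification}
c_1(E') = (c-1)H, \qquad c_2(E') = c_2(E) - \deg A.
\end{equation}
\end{enumerate}

We will use the Riemann-Roch Theorem in the following form.

\begin{lem}
\label{lem:riemann_roch}
If $E$ is a rank two bundle on $S$ with $c_1(E) = cH$ and $H^0(E) = 0$, then
\[
c_2(E) = \sum_{n=0}^m \bigl(b(n) + b(n+c)\bigr) - h^0(E(m)) + h^1(E(m)).
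\]
\end{lem}

\begin{proof}
The bundle $G = \OO_S \oplus \OO_S(c)$ has $c_1(G) = cH$ and $c_2(G) = 0$. Therefore, $c_2(E) = \chi(G(m)) - \chi(E(m))$. Since $d - 4 < m + c \leq m < d$, the sum in the statement is $h^0(G(m)) = \chi(G(m))$. Finally, $E^{\vee} \cong E(-c)$, so $h^2(E(m)) = h^0(E(-1)) = 0$ by Serre duality.
\end{proof}

\section{Some bounds on plane curves}
\label{sec:curves}

A vector bundle on $C$ is \emph{generically generated} if its global sections span the fiber at a general point. This property passes to positive twists. The next lemma should be compared with the identity $b(n+1) - 2b(n) + b(n-1) = 1$.

\begin{lem}
\label{lem:pencil}
Let $V$ be a bundle of rank $r$ on $C$. If $V$ and $V^{\vee} \otimes \omega_C$ are generically generated, then
\[
h^0(V(1)) - 2h^0(V) + h^0(V(-1)) \geq r.
\]
\end{lem}

\begin{proof}
Choose a point $p \in C$ at which both $V(1)$ and $V^{\vee} \otimes \omega_C(1)$ are generated by global sections. The first condition gives $h^0(V(1)(-p)) = h^0(V(1)) - r$. By Serre duality the second gives $h^1(V(-1)(p)) = h^1(V(-1)) - r$, and so $h^0(V(-1)(p)) = h^0(V(-1))$ by Riemann-Roch. Two independent linear forms vanishing at $p$ generate the line bundle $\OO_C(1)(-p)$. This yields an exact sequence
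\[
0 \to V(-1)(p) \to V^{\oplus 2} \to V(1)(-p) \to 0.
\]
Taking sections, we get $2h^0(V) \leq h^0(V(-1)) + h^0(V(1)) - r$.
\end{proof}

We apply this twice as a maximum principle, first in rank one and then in rank two.

\begin{lem}
\label{lem:rank_one}
If $A$ is a line bundle on $C$ with $\deg A \leq 0$, then $h^0(A(n)) \leq b(n)$ for all $n \geq 0$.
\end{lem}

\begin{proof}
For $n \geq -1$ set $e(n) = h^0(A(n)) - b(n)$. Then $e(-1) = 0$, and $e(n) \to -\infty$ as $n \to \infty$. Let $n$ be the smallest integer at which $e$ attains its maximum, and suppose that $e(n) > 0$. Then $n \geq 0$ and
\[
h^0(A(n)) > b(n) \geq h^0(\OO_C(n)) \geq \chi(\OO_C(n)) \geq \chi(A(n)).
\]
Hence, both $H^0(A(n))$ and $H^1(A(n))$ are non-zero, and Lemma \ref{lem:pencil} applies to $A(n)$. It gives $e(n+1) + e(n-1) \geq 2e(n)$. This is impossible, since $e(n-1) < e(n)$ and $e(n+1) \leq e(n)$.
\end{proof}

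\begin{prop}
\label{prop:rank_two}
Let $F$ be a rank two bundle on $C$ with $\det F \cong \OO_C(c)$. Assume that
\begin{equation}
\label{eq:star}
H^0(F) = 0, \text{ and $F$ has no line subbundle of positive degree.} \tag{$*$}
\end{equation}
Then $h^0(F(n)) \leq b(n) + b(n+c) - (2+c)$ for $0 \leq n \leq m$.
\end{prop}

\begin{proof}
Let $G = \OO_C \oplus \OO_C(c)$. For $0 \leq n \leq m$ set
\[
e(n) = h^0(F(n)) - h^0(G(n)) = h^0(F(n)) - b(n) - b(n+c).
\]
Since $e(0) = -(2+c)$, we have to show that $e$ attains its maximum at $0$. The isomorphism $F(n)^{\vee} \otimes \omega_C \cong F(m-n)$ gives $h^0(F(n)) - h^0(F(m-n)) = \chi(F(n))$. The same holds for $G$, and $\chi(F(n)) = \chi(G(n))$. Therefore, $e(n) = e(m-n)$.

Let $n$ be the smallest integer at which $e$ attains its maximum, and suppose that $n > 0$. By symmetry $n \leq m - n$, and in particular $n + 1 \leq m$. From $e(n) > e(0)$ and $b(n+c) \geq b(1+c) \geq 2+c$ we get $h^0(F(n)) > b(n)$. By \eqref{eq:star} and Lemma \ref{lem:rank_one}, the sections of $F(n)$ cannot all lie in one line subbundle. Thus, $F(n)$ is generically generated, and so is its non-negative twist $F(m-n)$. Lemma \ref{lem:pencil} applied to $F(n)$ gives $e(n+1) + e(n-1) \geq 2e(n)$, which again contradicts the choice of $n$.
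\end{proof}

\section{Main theorem}
\label{sec:main}

We now return to the surface.

\begin{thm}
\label{thm:main}
Let $S \subset \P^3$ be a smooth surface of degree $d \geq 4$ over $\F$, and let $E$ be a slope-stable sheaf of rank two on $S$.
\begin{enumerate}
\item If $c_1(E) = -H$, then $\Delta(E) \geq 3d^2 - 4d$. In case of equality, $h^0(E(H)) = 3$.
\item If $c_1(E) = 0$, then $\Delta(E) \geq 4d^2$.
\end{enumerate}
Suppose that $\Pic(S) = \Z \cdot H$, as is the case for very general $S$. Then both bounds are attained. If $Z \subset S$ has length $d-1$ and lies on a line, every non-trivial extension
\[
0 \to \OO_S(-H) \to E \to \II_Z \to 0
\]
is slope-stable with equality in \textup{(i)}. If $Z \subset S$ consists of subschemes of length $d$ on each of two disjoint lines, there is a non-trivial extension
\[
0 \to \OO_S(-H) \to E \to \II_Z(H) \to 0
\]
that is slope-stable with equality in \textup{(ii)}.
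\end{thm}

We treat the examples first, so assume $\Pic(S) = \Z \cdot H$. Then $S$ contains no line, every line meets $S$ in a scheme of length $d$, and subschemes $Z$ of both kinds exist. The two extensions have $c_2 = d-1$ and $c_2 = d$, respectively, which gives equality by \eqref{eq:discriminant}. It remains to check existence and stability.

\begin{enumerate}
\item Forms of degree $d-3$ on a line span a space of dimension $d-2$, so $H^0(\OO_S(d-3)) \to H^0(\OO_Z)$ is not surjective. Hence, $\Ext^1(\II_Z, \OO_S(-1)) = H^1(\II_Z(d-3))^{\vee} \neq 0$.

Suppose that an extension $E$ is not slope-stable. Then it has a rank one subsheaf $B$ of non-negative degree. As $\Hom(B, \OO_S(-1)) = 0$, the sheaf $B$ embeds into $\II_Z$, and $\II_Z/B$ has finite length. Thus, $\Ext^1(\II_Z/B, \OO_S(-1)) = 0$, and the map $\Ext^1(\II_Z, \OO_S(-1)) \to \Ext^1(B, \OO_S(-1))$ is injective. The extension splits over $B$, so it is trivial.

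\item Here $Z = Z_1 \sqcup Z_2$, where $Z_i$ is the full intersection of $S$ with the $i$-th line. Pulling back the Koszul sequence
\[
0 \to \OO_S(-1) \to \OO_S^{\oplus 2} \to \II_{Z_i}(1) \to 0
\]
along $\II_Z(1) \subset \II_{Z_i}(1)$ gives a class $\xi_i \in \Ext^1(\II_Z(1), \OO_S(-1))$. Let $E$ be the extension with class $\xi_1 + \xi_2$. On an affine open set disjoint from $Z_2$, the class $\xi_2$ vanishes and $E$ is the middle term of the first Koszul sequence. The same holds with the indices exchanged. Therefore, $E$ is locally free, and in particular the extension is non-trivial. A plane containing $Z$ would contain both lines, so $H^0(\II_Z(1)) = 0$ and $H^0(E) = 0$. Thus, $E$ contains no $\OO_S(k)$ with $k \geq 0$, and it is slope-stable.
\end{enumerate}

A choice of extension is necessary in (ii): the class $\xi_1$ alone gives a subsheaf of finite colength in $\OO_S^{\oplus 2}$, which is not slope-stable.

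We turn to the bounds, and drop the assumption on $\Pic(S)$.

\begin{lem}
\label{lem:good_restriction}
Let $E$ be a rank two bundle on $S$ with $c_1(E) = cH$ such that $E|_C$ satisfies \eqref{eq:star}. Then $c_2(E) \geq d + c$. If $c = -1$ and $c_2(E) = d-1$, then $h^0(E(1)) = 3$ and $H^1(E) = 0$.
\end{lem}

\begin{proof}
Let $r_n = h^0(E(n)) - h^0(E(n-1))$ be the rank of the restriction map $H^0(E(n)) \to H^0(E|_C(n))$. For $n \leq 0$ we have $r_n = 0$, so $H^0(E) = 0$. Lemma \ref{lem:riemann_roch} and Proposition \ref{prop:rank_two} give
\[
c_2(E) = \sum_{n=0}^m \bigl(b(n) + b(n+c) - r_n\bigr) + h^1(E(m)) \geq (m+1)(2+c).
\]
The right hand side is $d-1$ for $c = -1$, and $2d-4 \geq d$ for $c = 0$.

If $c = -1$ and $c_2(E) = d-1$, then $H^1(E(m)) = 0$ and $r_n = h^0(E|_C(n)) = b(n) + b(n-1) - 1$ for $0 \leq n \leq m$. In particular, $h^0(E(1)) = r_1 = 3$. Since these restriction maps are surjective, the maps $H^1(E) \to H^1(E(1)) \to \dots \to H^1(E(m)) = 0$ are injective.
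\end{proof}

The assumption on $E|_C$ will be removed by induction within the following class of bundles.

\begin{defn}
A rank two bundle $E$ on $S$ with $c_1(E) = cH$, $c \in \{-1, 0\}$, is \emph{admissible} if all its invertible subsheaves have negative degree.
\end{defn}

Slope-stable bundles with these first Chern classes are admissible, and admissible bundles have no sections. A crude estimate suffices to start the induction.

\begin{lem}
\label{lem:bounded}
The second Chern classes of admissible bundles on $S$ are bounded from below.
\end{lem}

\begin{proof}
By Lemma \ref{lem:riemann_roch} it is enough to bound $h^0(E(m))$ from above. Saturating a non-zero section gives $L \subset E(m)$ with $0 \leq H \cdot L < md$. By \eqref{eq:saturation} we have $h^0(E(m)) \leq h^0(L) + h^0(L^{-1}(2m+c))$. Both line bundles have degree at most $k = 2md$, and any such line bundle $M$ satisfies $h^0(M) \leq \sum_{j \geq 0} h^0(M|_C(-j)) \leq (k+1)^2$.
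\end{proof}

\begin{prop}
\label{prop:admissible}
The conclusions of Lemma \ref{lem:good_restriction} hold for every admissible bundle $E$.
\end{prop}

\begin{proof}
Otherwise, Lemma \ref{lem:bounded} lets us choose a counterexample $E$ for which $2c_2(E) + c$ is minimal, both values of $c$ being allowed. In either case $c_2(E) \leq d-1$. By Lemma \ref{lem:good_restriction}, the restriction $E|_C$ violates \eqref{eq:star}. Saturating a section if necessary, we find a line subbundle $A \subset E|_C$ such that
\[
\deg A > 0 \quad \text{or} \quad A \cong \OO_C.
\]
Consider the elementary modification
\[
0 \to E' \to E \to A^{-1}(c) \to 0.
\]

Assume $c = 0$. By \eqref{eq:modification} we have $c_1(E') = -H$ and $c_2(E') = c_2(E) - \deg A$. As a subsheaf of $E$, the bundle $E'$ is admissible, and by minimality it is not a counterexample. Hence,
\[
d - 1 \leq c_2(E') \leq d - 1 - \deg A.
\]
It follows that $A \cong \OO_C$ and $c_2(E') = d-1$, and therefore $H^1(E') = 0$. Now the section $1$ of $A^{-1} \cong \OO_C$ lifts to $E$, in contradiction to $H^0(E) = 0$.

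Assume $c = -1$. By \eqref{eq:modification} the bundle $E'(1)$ has $c_1 = 0$ and
\[
c_2(E'(1)) = c_2(E) - \deg A - d < 0.
\]
If it were admissible, it would be a smaller counterexample. So it has a saturated invertible subsheaf $L$ with $H \cdot L \geq 0$. The inclusion $L(-1) \subset E$ gives $H \cdot L < d$, and \eqref{eq:saturation} gives $L^2 \geq -c_2(E'(1)) > 0$. If $\Pic(S) = \Z \cdot H$, there is no such $L$ and we are done.

On an arbitrary $S$, the Hodge Index Theorem shows $H \cdot L > 0$. Then both summands of $L(-1) \oplus L^{-1}$ have negative degree, so its restriction to $C$ satisfies \eqref{eq:star}. Lemma \ref{lem:good_restriction} yields the contradiction
\[
d - 1 \leq c_2(L(-1) \oplus L^{-1}) = H \cdot L - L^2 \leq d - 2. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The examples were constructed above. Let $E$ be slope-stable of rank two with $c_1(E) = cH$. Then $E^{\vee\vee}$ is admissible, and Proposition \ref{prop:admissible} gives
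\[
c_2(E) \geq c_2(E^{\vee\vee}) \geq d + c.
\]
By \eqref{eq:discriminant} this means $\Delta(E) \geq 3d^2 - 4d$ for $c = -1$, and $\Delta(E) \geq 4d^2$ for $c = 0$. If $c = -1$ and equality holds, then $E = E^{\vee\vee}$ and $c_2(E) = d-1$, so $h^0(E(H)) = 3$ by the same proposition.
\end{proof}

\begin{thebibliography}{ACGH85}

\bibitem[ACGH85]{ACGH85}
E.~Arbarello, M.~Cornalba, P.~A. Griffiths, and J.~Harris. \emph{Geometry of algebraic curves. Vol. I}. Grundlehren Math. Wiss. 267, Springer, 1985.

\bibitem[Bog78]{Bog78}
F.~A. Bogomolov. Holomorphic tensors and vector bundles on projective manifolds. \emph{Izv. Akad. Nauk SSSR Ser. Mat.}, 42:1227--1287, 1978.

\bibitem[FL18]{FL18}
S.~Feyzbakhsh and C.~Li. Higher rank Clifford indices of curves on a K3 surface. arXiv:1810.10825.

\bibitem[Fri98]{Fri98}
R.~Friedman. \emph{Algebraic surfaces and holomorphic vector bundles}. Universitext, Springer, 1998.

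\bibitem[Har86]{Har86}
R.~Hartshorne. Generalized divisors on Gorenstein curves and a theorem of Noether. \emph{J. Math. Kyoto Univ.}, 26(3):375--386, 1986.

\bibitem[HL10]{HL10}
D.~Huybrechts and M.~Lehn. \emph{The geometry of moduli spaces of sheaves}. Second edition, Cambridge University Press, 2010.

\bibitem[Kos20]{Kos20}
N.~Koseki. On the Bogomolov-Gieseker inequality for hypersurfaces in the projective spaces. arXiv:2008.09799.

\bibitem[Lan04]{Lan04}
A.~Langer. Semistable sheaves in positive characteristic. \emph{Ann. of Math. (2)}, 159:251--276, 2004.

\bibitem[Li19]{Li19}
C.~Li. On stability conditions for the quintic threefold. \emph{Invent. Math.}, 218:301--340, 2019.

\bibitem[MS11]{MS11}
N.~Mestrano and C.~Simpson. Obstructed bundles of rank two on a quintic surface. \emph{Internat. J. Math.}, 22, 2011. arXiv:0909.1693.

\bibitem[MS18]{MS18}
N.~Mestrano and C.~Simpson. Irreducibility of the moduli space of stable vector bundles of rank two and odd degree on a very general quintic surface. \emph{Pacific J. Math.}, 293, 2018. arXiv:1302.3736.

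\bibitem[SS18]{SS18}
B.~Schmidt and B.~Sung. Discriminants of stable rank two sheaves on some general type surfaces. arXiv:1812.02735.

\end{thebibliography}

\end{document}
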